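# Guided proposals without heat kernel bounds: sharp conditions and bounded weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the likelihood ratio formula for guided diffusion bridge proposals under an integrability condition on the coefficients near the target, with no estimate on the unknown transition density. The result covers partial observations and hypoelliptic diffusions with state-dependent noise. We characterise when the bridge and the proposal are equivalent. For elliptic diffusions whose diffusion matrix is Dini continuous at the target, the two laws are equivalent if the diffusion matrices match there, and singular otherwise. For hypoelliptic diffusions matching is not enough, and we give a sufficient condition with the optimal constant 1/2. Finally, damping the guiding term by an explicit scalar factor makes the weights bounded.

## 1. Previous results and what is new

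Building on Clark [3] and Delyon and Hu [6], Schauer, van der Meulen and van Zanten [14] introduced the guided proposal $P^\circ$. They proved that it is equivalent to the bridge law $P^\star$, with

$$\frac{dP^\star}{dP^\circ}=\frac{\tilde p(0,u;T,v)}{p(0,u;T,v)}\exp\int_0^T G(t,X_t)\,dt. \tag{1}$$

Their Theorem 1 assumes Lipschitz coefficients, bounded $\sigma$, smooth transition densities, a Gaussian upper bound on $p$ (Assumption 2), and a rate at which the proposal reaches $v$ (Assumption 3). Their Theorem 2 verifies that rate under uniform ellipticity. They show that the matching condition $\tilde a(T)=a(T,v)$ is necessary for scalar Brownian motion.

Bierkens, van der Meulen and Schauer [1] extended (1) to hypoelliptic and partially observed diffusions. They assume $p\le C\tilde p$, and that the rescaled difference $a-\tilde a$ tends to zero *uniformly in the state*. They note that the latter usually fails for state-dependent $\sigma$, and that it appears empirically to be stronger than needed.

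Corstanje, van der Meulen and Schauer [4] proved a general criterion for Markov processes and used it to lift some restrictions of [1]. The criterion has hypotheses involving the unknown transition density. It gives (1) on an event, and equivalence once that event is shown to have full $P^\circ$-measure. The later extensions [12, 13] concern additive noise. Blanchet, Jin and Liu [2] sample skeletons of uniformly elliptic bridges with $C_b^1$ coefficients exactly, by a different method.

The new results are as follows.

1. **Theorem 1** proves (1) from a local condition on the coefficients, with no density bound and no assumption that the proposal reaches the target. It identifies the set where the weight is positive.
2. **Theorem 2** proves equivalence for hypoelliptic diffusions with state-dependent noise when, in essence, $a\ge\tilde a/2$. For every smaller constant there are smooth, correctly matched proposals that escape to infinity.
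3. **Theorem 3** is an equivalence–singularity dichotomy in the setting of [14]. The coefficients may be measurable and unbounded. The only regularity needed is Dini continuity of $a$ at one point, and this is optimal for (1).
4. **Theorem 4** gives a proposal with bounded weights. The original weights can have infinite variance.

## 2. Setting and statements

Write $s=T-t$, use a prime for transposition, and let $\phi(z;\Gamma)$ be the $N(0,\Gamma)$ density. Constants $c,C,M$ may change from line to line.

Let $P$ be the law of a weak solution in $\mathbb R^d$ of

$$dX_t=b(t,X_t)\,dt+\sigma(t,X_t)\,dW_t,\qquad X_0=u,\quad t\le T,$$

with Borel coefficients. Put $a=\sigma\sigma'$, and let $\mathcal A$ be the space-time generator. We condition on $LX_T=v$, where $L$ is an $m\times d$ matrix.

The auxiliary process has drift $\tilde b=\tilde B(t)x+\tilde\beta(t)$ and diffusion matrix $\tilde a=\tilde\sigma(t)\tilde\sigma(t)'$, with $\tilde B,\tilde\beta,\tilde\sigma$ bounded and measurable. Let $\dot L_t=-L_t\tilde B(t)$ and $L_T=L$. Define

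$$z=L_tx+\int_t^TL_r\tilde\beta(r)\,dr-v,\qquad e=L_t(b-\tilde b),\qquad \alpha=L_taL_t',\qquad\tilde\alpha=L_t\tilde aL_t',$$

and $K(t)=\int_t^T\tilde\alpha(r)\,dr$. The normalised versions are

$$y=K^{-1/2}z,\quad \hat e=K^{-1/2}e,\quad A=K^{-1/2}\alpha K^{-1/2},\quad \tilde A=K^{-1/2}\tilde\alpha K^{-1/2}.$$

Put $Z_t=z(t,X_t)$ and $Y_t=y(t,X_t)$. Then $dZ=e\,dt+L_t\sigma\,dW$ and $Z_T=LX_T-v$.

The guiding function is $g(t,x)=\phi(z;K(t))$. Put $g_0=g(0,u)$ and $\tilde r=\nabla_x\log g=-L_t'K^{-1}z$. The weight of [1, 14] is

$$\psi_t=\exp\int_0^tG(r,X_r)\,dr,\qquad G=\frac{\mathcal Ag}{g}=-y\cdot\hat e+\tfrac12y'(A-\tilde A)y-\tfrac12\operatorname{tr}(A-\tilde A).$$

We make three standing assumptions.

* **(A1)** $|b|+\|\sigma\|\le C(1+|x|)^k$ for some $k\ge1$, and $\sup_{t\le T}|X_t|$ has all moments under $P$. Linear growth suffices.
* **(A2)** $K(t)\ge cs^NI$ for some $c>0$ and $N\ge1$.
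* **(A3)** The local martingale $g(t,X_t)/(g_0\psi_t)$ is a martingale on $[0,T)$.

The martingale in (A3) is the density process of a law $P^\circ$ on $C([0,T),\mathbb R^d)$, with its canonical filtration $(\mathcal F_t)$. By Girsanov's theorem this is the guided proposal

$$dX=(b+a\tilde r)\,dt+\sigma\,dW.$$

For this equation, Itô's formula gives

$$\text{drift of }|Y|^2=Y'\tilde AY-2Y'AY+\operatorname{tr}A+2Y\cdot\hat e. \tag{2}$$

Assumption (A3) says that the proposal does not explode before $T$. By the usual stopping argument it holds if $b$ has linear growth and $\sigma$ is bounded (Lyapunov function $1+|x|^2$). It also holds if $L=I$ and both have linear growth (Lyapunov function $1+|y|^2$, by (2)).

The main hypothesis is the following.

**(M)** There are $\gamma\in(0,\frac12)$, $t_0<T$ and a nonnegative $\eta\in L^1[t_0,T)$ such that, for $t\ge t_0$,

$$\|A-\tilde A\|+|\hat e|\le\eta(t)\quad\text{on the tube }\ |x|+|y|<s^{-\gamma}.$$

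We write **(M⁺)** if this holds on $|x|+|z|/\sqrt s<s^{-\gamma}$. Since $K\le CsI$, (M⁺) implies (M) with a smaller $\gamma$. With $\gamma$ as in (M), let

$$H=\{|X_t|+|Y_t|<s^{-\gamma}\text{ for all $t$ sufficiently close to }T\}.$$

On $H$ we have $LX_t\to v$.

**Theorem 1.** *Assume (M).*

*(a) $\psi_t$ converges $P^\circ$-a.s. and in $L^1(P^\circ)$ to a limit $\psi_T$.*

*(b) Up to $P^\circ$-null sets, $\{\psi_T>0\}=\{\int_0^T|G(t,X_t)|dt<\infty\}=H$.*

*Put $\bar p=g_0E^\circ\psi_T$. If $\bar p>0$, define $P^\star$ by*

$$\frac{dP^\star}{dP^\circ}=\frac{g_0}{\bar p}\,\psi_T. \tag{3}$$

*Then $\bar p$ is the density of $LX_T$ at $v$, and $P^\star$ is the bridge, in the following senses. Let $r<T$ and let $F$ be bounded and $\mathcal F_r$-measurable.*

*(c) Suppose $X$ is Markov, and $Z_t$ given $X_r=x$ has a density $q(r,x;t,\zeta)$ that is continuous in $(t,\zeta)$ at $(T,0)$. With $h(r,x)=q(r,x;T,0)$,*

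$$E[F\,h(r,X_r)]=g_0E^\circ[F\psi_T].$$

*(d) Under (M⁺), with no assumption on densities,*

$$\lim_{\delta\downarrow0}\frac{E[F;\,|LX_T-v|\le\delta]}{\operatorname{vol}\{\zeta\in\mathbb R^m:|\zeta|\le\delta\}}=g_0E^\circ[F\psi_T].$$

Thus $P^\star$ is equivalent to $P^\circ(\cdot\mid H)$. It is equivalent to $P^\circ$ **if and only if** $P^\circ(H)=1$.

**Theorem 2.** *Assume (M) and linear growth of $b,\sigma$. Suppose that for $t\ge t_0$ and all $x$,*

$$\operatorname{tr}A\le C/s,\qquad|\hat e|\le\eta(t)(1+|y|),\qquad A\ge\tfrac12\tilde A-\eta(t)I. \tag{4}$$

*Then $P^\circ(H)=1$, so $\bar p>0$ and $P^\star\sim P^\circ$. Almost all paths extend continuously to $[0,T]$. The equivalence is false in general if $\frac12$ is replaced by any smaller constant.*

Call $a$ *Dini at the target* if $\|a(t,x)-a(T,v)\|\le\omega(s+|x-v|)$ near $(T,v)$, where $\omega$ is nondecreasing and $\int_0^1\omega(r)\,dr/r<\infty$.

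**Theorem 3.** *Let $L=I$, and let $b,\sigma$ be Borel with linear growth. Let $a$ be uniformly positive definite on compact sets and Dini at the target. Let $\tilde\sigma$ be Lipschitz with $\tilde a(T)>0$. Then (A1)–(A3) hold, and the bridge $P^\star$ exists as the limit of conditioning on $|X_T-v|\le\delta$. Moreover:*

* *If $\tilde a(T)=a(T,v)$, then $P^\star\sim P^\circ$ and (3) holds.*
* *If $\tilde a(T)\ne a(T,v)$, then $P^\star\perp P^\circ$.*

*For every continuous modulus $\omega$ that is not Dini, (3) fails for some matched example.*

**Theorem 4.** *Let $L=I$ and $\bar p>0$. Assume (M) with $\int_{t_0}^T\eta(t)\log(1/s)\,dt<\infty$. Fix $c_0>0$ and put*

$$\pi=\frac g{g+c_0},\qquad w_t=\exp\int_0^t(\pi G)(r,X_r)\,dr,\qquad H'=\{g(t,X_t)\to\infty\}.$$

*There is a constant $B$ such that $\int_0^T|\pi G|\,dt\le B$ along every path. The equation $dX=(b+\pi a\tilde r)dt+\sigma dW$ has a weak solution $Q$ on $[0,T)$ for which*

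$$\frac{dP^\star}{dQ}=\frac{g_0+c_0}{\bar p}\,1_{H'}\,w_T,\qquad e^{-B}\le w_T\le e^B.$$

In particular, accepting a draw from $Q$ with probability $e^{-B}1_{H'}w_T$ produces a draw from the bridge. This is a continuous-time statement; discretisation is not analysed here.

## 3. Proof of Theorem 1

The key is to show that $\mathcal Ag$ is integrable under the *unconditioned* law. The tools are those of the classical parametrix method: Duhamel's formula and a Gaussian barrier.

If $\Gamma(t)>0$ is absolutely continuous with $\dot\Gamma=-S$, then $f=\phi(z;\Gamma)$ satisfies

$$\frac{\mathcal Af}{f}=-\chi\cdot e+\tfrac12\chi'(\alpha-S)\chi-\tfrac12\operatorname{tr}\big(\Gamma^{-1}(\alpha-S)\big),\qquad\chi=\Gamma^{-1}z. \tag{5}$$

### Step 1. Regularisation

We may assume $T-t_0\le\frac12$. Under (M) take $\varepsilon=0$. Under (M⁺) allow $\varepsilon\in[0,\frac12]$. Put

$$\Gamma=K+\varepsilon I,\qquad y_\varepsilon=\Gamma^{-1/2}z,\qquad g_\varepsilon=\phi(z;\Gamma),\qquad D=\alpha-\tilde\alpha.$$

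Then $c(s+\varepsilon)^NI\le\Gamma\le C(s+\varepsilon)I$. All constants below are independent of $\varepsilon$.

We claim that there are $\kappa>0$ and functions $\eta_\varepsilon$, bounded in $L^1$ and tending to $\eta$ in $L^1$ as $\varepsilon\to0$, such that

$$\|\Gamma^{-1/2}D\Gamma^{-1/2}\|+|\Gamma^{-1/2}e|\le\eta_\varepsilon(t)\quad\text{on }\ \mathcal T=\{|x|+|y_\varepsilon|<(s+\varepsilon)^{-\kappa}\}. \tag{6}$$

Under (M) this is the hypothesis, with $\kappa=\gamma$. Under (M⁺), take $\kappa=\gamma/(4k)$ and consider two cases.

* If $s\ge\varepsilon^{1+\gamma}$, then $s+\varepsilon\le2s^{1-\gamma}$. So $|x|+|z|/\sqrt s\le Cs^{-3\gamma/4}$ on $\mathcal T$, and (M⁺) applies once $t_0$ is close enough to $T$. Since $\Gamma\ge K$, the left side of (6) is at most $\eta$.
* If $s<\varepsilon^{1+\gamma}$, then $\Gamma\ge\varepsilon I$ and (A1) bound the left side by $C\varepsilon^{-1-2k\kappa}=C\varepsilon^{-1-\gamma/2}$.

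Hence $\eta_\varepsilon=\eta+C\varepsilon^{-1-\gamma/2}1_{\{s<\varepsilon^{1+\gamma}\}}$ works, with $\eta_0=\eta$.

Off $\mathcal T$ we have $(s+\varepsilon)^{-1}\le(|x|+|y_\varepsilon|)^{1/\kappa}$. Therefore, for any $M,c>0$, there are $C,M_1$ with

$$(s+\varepsilon)^{-M}(1+|x|+|y_\varepsilon|)^Me^{-c|y_\varepsilon|^2}\le C(1+|x|)^{M_1}\quad\text{off }\mathcal T. \tag{7}$$

### Step 2. The basic estimate

**Lemma.** *For $t\in[t_0,T)$,*

$$E\,\phi(Z_t;2\Gamma(t))\le C,\qquad E|\mathcal Ag_\varepsilon(t,X_t)|\le C(1+\eta_\varepsilon(t)). \tag{8}$$

*Proof.* Fix $t_1\in[t_0,T)$. For $t\in[t_0,t_1]$ set

$$\bar\Gamma(t)=\Gamma(t)+\Gamma(t_1)+2\int_t^{t_1}\eta_\varepsilon(r)\Gamma(r)\,dr,\qquad f=\phi(z;\bar\Gamma).$$

Since $\Gamma$ is nonincreasing, $\Gamma\le\bar\Gamma\le(2+2\|\eta_\varepsilon\|_1)\Gamma$. Apply (5) to $\bar\Gamma$, so that $\alpha-S=D-2\eta_\varepsilon\Gamma$. On $\mathcal T$, (6) gives

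$$-3\eta_\varepsilon\Gamma\le\alpha-S\le-\eta_\varepsilon\Gamma,\qquad|\chi\cdot e|\le\tfrac12\eta_\varepsilon(1+\chi'\Gamma\chi).$$

The terms quadratic in $\chi$ cancel, leaving

$$\mathcal Af/f\le\tfrac12\eta_\varepsilon+\tfrac32\eta_\varepsilon\operatorname{tr}(\bar\Gamma^{-1}\Gamma)\le2m\eta_\varepsilon.$$

Off $\mathcal T$, (5) and (A1) bound $|\mathcal Af|$ by $C(1+\eta_\varepsilon)$ times the left side of (7). So everywhere

$$\mathcal Af\le2m\eta_\varepsilon f+C(1+\eta_\varepsilon)(1+|x|)^{M_1}.$$

On $[t_0,t_1]$ both $f$ and $\nabla f$ are bounded, so the stochastic integral in Itô's formula is a martingale. Also $f(t_0,\cdot)\le C$. By (A1) and Gronwall's inequality, $Ef(t_1,X_{t_1})\le C$, uniformly in $t_1$ and $\varepsilon$. Since $\bar\Gamma(t_1)=2\Gamma(t_1)$, this is the first bound.

On $\mathcal T$, (5) and (6) give

$$|\mathcal Ag_\varepsilon|\le C\eta_\varepsilon(1+|y_\varepsilon|^2)g_\varepsilon\le C\eta_\varepsilon\,\phi(z;2\Gamma).$$

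Off $\mathcal T$, (7) gives $|\mathcal Ag_\varepsilon|\le C(1+|x|)^{M_1}$. The second bound follows. ∎

### Step 3. Proof of (a)

We have $d\psi=G\psi\,dt$. By the definition of $P^\circ$ and (8),

$$g_0E^\circ\int_{t_0}^T|G|\psi_t\,dt=\int_{t_0}^TE|\mathcal Ag(t,X_t)|\,dt<\infty. \tag{9}$$

Also $g_0E^\circ\psi_{t_0}=Eg(t_0,X_{t_0})<\infty$. This proves (a). It follows that, as $t\uparrow T$,

$$E[Fg(t,X_t)]=g_0E^\circ[F\psi_t]\longrightarrow g_0E^\circ[F\psi_T]. \tag{10}$$

### Step 4. Proof of (c) and (d)

By (A2) and $K\le CsI$, the kernels $\phi(\zeta;K(t))$ form an approximate identity and tend to zero uniformly on $|\zeta|\ge\delta$, for each $\delta>0$. Under the hypothesis of (c), therefore,

$$E[g(t,X_t)\mid\mathcal F_r]=\int\phi(\zeta;K(t))\,q(r,X_r;t,\zeta)\,d\zeta\longrightarrow h(r,X_r).$$

By Itô's formula and (8), the left side is Cauchy in $L^1(P)$. So the convergence holds in $L^1(P)$, and (10) gives (c).

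Under (M⁺), Itô's formula and (8) give, for $t\ge\max(r,t_0)$,

$$\big|E[F\phi(Z_T;\varepsilon I)]-E[Fg_\varepsilon(t,X_t)]\big|\le C\|F\|_\infty\int_t^T(1+\eta_\varepsilon).$$

Let $\varepsilon\to0$ and then $t\uparrow T$. By (10),

$$E[F\phi(Z_T;\varepsilon I)]\to g_0E^\circ[F\psi_T].$$

We now use Karamata's Tauberian theorem [7, XIII.5]. If $U$ is a finite measure on $[0,\infty)$ and $\varepsilon^{-m/2}\int e^{-\rho/\varepsilon}U(d\rho)\to\ell\ge0$ as $\varepsilon\to0$, then $\rho^{-m/2}U[0,\rho]\to\ell/(m/2)!$ as $\rho\to0$. For $F\ge0$, apply it to $U(d\rho)=E[F;|Z_T|^2/2\in d\rho]$, with $\rho=\delta^2/2$. This gives (d), and general $F$ follows by linearity.

### Step 5. Proof of (b)

On $\{\psi_T>0\}$ we have $\inf_t\psi_t>0$, so (9) gives $\int|G|\,dt<\infty$ a.s. there. The converse is immediate.

*Positive weight implies $H$.* For large $j$, let $\tau_j$ be the first time $t\ge T-2^{-j}$ with $|X_t|+|Y_t|\ge s^{-\gamma}$. Put $E_j=\{\tau_j\le T-2^{-j-1}\}$. By (7) with $\varepsilon=0$ and $\kappa=\gamma$, we have $g\le Cs(1+|x|)^{M_1}$ off the tube. Optional stopping gives

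$$g_0E^\circ[\psi_{\tau_j};E_j]=E[g(\tau_j,X_{\tau_j});E_j]\le C2^{-j}.$$

Hence $\sum_j\psi_{\tau_j}1_{E_j}<\infty$ a.s. Where $\inf_t\psi_t>0$, only finitely many $E_j$ occur, so $H$ holds.

*$H$ implies positive weight.* Fix $t_1\ge t_0$. Let $\tau$ be the first time $t\ge t_1$ at which the path is outside the tube, with $\tau=T$ if there is none. Under $P^\circ$,

$$d(K^{-1}Z)=K^{-1/2}\big(\hat e-(A-\tilde A)Y\big)dt+dN,\qquad dN=K^{-1}L_t\sigma\,dW,\quad N_{t_1}=0.$$

Before $\tau$ we have $\alpha\le\tilde\alpha+\eta K$. Moreover $\frac d{dt}K^{-1}=K^{-1}\tilde\alpha K^{-1}$, and $\|K(t)^{1/2}K(r)^{-1/2}\|\le1$ for $r\le t$. Therefore

$$E^\circ|K(t)^{1/2}N_{t\wedge\tau}|^2\le\operatorname{tr}\Big(K(t)\int_{t_1}^tK^{-1}(\tilde\alpha+\eta K)K^{-1}dr\Big)\le m+m\|\eta\|_1.$$

The function $\varphi(t)=\|Y_t1_{\{t<\tau\}}\|_{L^2(P^\circ)}$ is locally bounded. Since $Y_t=K(t)^{1/2}(K^{-1}Z)_t$, Minkowski's inequality gives

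$$\varphi(t)\le C(t_1)+\int_{t_1}^t\eta(r)(1+\varphi(r))\,dr.$$

By Gronwall's inequality, $\varphi$ is bounded on $[t_1,T)$. So $\int_{t_1}^\tau\eta(1+|Y|^2)dt<\infty$ a.s. Taking a union over a sequence $t_1\uparrow T$ gives

$$\int_{t_0}^T\eta(t)(1+|Y_t|^2)\,dt<\infty\quad\text{a.s. on }H. \tag{11}$$

In the tube $|G|\le C\eta(1+|y|^2)$. This completes the proof of Theorem 1. ∎

**Remark (nonlinear auxiliary processes).** Theorem 1 of [14] allows a nonlinear auxiliary process satisfying their Assumption 1. Their Assumption 2 can be deleted in that case too.

With $y=(x-v)/\sqrt s$, their Lemma 4 gives $|G|\le Cs^{-1/2}(1+|y|^3)$, and Assumption 1(iii) gives $\tilde p\le Cs^{-d/2}e^{-c|y|^2}$. Splitting at $|y|=s^{-1/12}$ yields

$$|\mathcal A\tilde p|\le Cs^{-3/4}\tilde p+C.$$

Gronwall's inequality bounds $E\tilde p(t,X_t)$, so (9) and (10) hold with $g=\tilde p$. The proof of (c) applies, by Assumption 1(i) and (iii). Thus (1) holds without their Assumptions 2 and 3. Assumption 3 is needed only to make the weight positive.

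## 4. Equivalence and singularity

We use a standard fact.

**(S)** Let $V\ge0$ be an Itô process on $[t_1,T)$ with drift at most $\eta_1V+\eta_2-R$. Suppose $R\ge0$, and $\eta_1,\eta_2\ge0$ are deterministic and integrable. Then a.s. $V$ has a finite limit at $T$ and $\int_{t_1}^TR\,dt<\infty$.

Indeed, with $I_t=\exp(-\int_{t_1}^t\eta_1)$, the process $I_tV_t+\int_{t_1}^tIR+\int_t^T\eta_2$ is a nonnegative local supermartingale.

### Proof of Theorem 2, except for optimality

By (2) and (4), the drift of $|Y|^2$ is at most $C/s+5\eta(1+|Y|^2)$. So $V=s^\gamma(1+|Y|^2)$ has drift at most $5\eta V+Cs^{\gamma-1}$. By (S),

$$|Y_t|=O(s^{-\gamma/2})\quad P^\circ\text{-a.s.} \tag{12}$$

Put $\theta=\sigma'\tilde r$. Then $|\theta|^2=Y'AY=O(s^{-1-\gamma})$, so $\int_0^T|\theta|\,dt<\infty$ a.s. By linear growth, $\log(1+|X|^2)$ has drift at most $C(1+|\theta|)$ and bounded quadratic variation. Hence $X$ is a.s. bounded. The equation $dX=(b+\sigma\theta)dt+\sigma dW$ then shows that $X_t$ converges. Together with (12), this gives $P^\circ(H)=1$. ∎

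By stopping, (12) also holds on $\{\tau=T\}$ whenever (4) holds along the path on a stochastic interval $[t_1,\tau)$.

### Proof of Theorem 3

Here $K=s\tilde a(T)+O(s^2)$, so $K\asymp sI$. Assumptions (A1)–(A3) follow as in Section 2. Also $|x-v|\le C(|z|+s)$.

*The matched case.* Take $\gamma=\frac14$. On the set in (M⁺), $|x-v|\le Cs^{1/4}$. So (M⁺) holds with the integrable function

$$\eta(t)=C\big(\omega(Cs^{1/4})/s+s^{-1/2}\big).$$

Let $V=s|Y|^2\asymp|Z|^2$. Since $s\tilde A=I+O(s)$, (2) and linear growth bound the drift of $V$ by

$$C(1+V)-2sY'AY.$$

By (S), $V$ converges and $\int sY'AY\,dt<\infty$. In particular the path is bounded. Local ellipticity then gives $sY'AY\ge cV/s$, with a random $c>0$. So the limit of $V$ is zero, and $X_t\to v$ a.s.

The inequalities (4) hold in a neighbourhood of $(T,v)$, and almost every path eventually stays there. The stopped form of (12) gives $P^\circ(H)=1$. Theorem 1 now gives existence of the bridge, equivalence, and (3).

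*The unmatched case.* Call the unmatched proposal $P^1$, with data $\tilde a_1,\tilde r_1$. Let $P^\circ$ be the matched proposal with $\tilde b=0$ and $\tilde\sigma\equiv\sigma(T,v)$, so that $Z=X-v$. By the first case the bridge exists and $P^\star\sim P^\circ$.

Along $P^\circ$-almost every path,

$$\tilde r_1-\tilde r=-JZ/s+O(1),\qquad J=\tilde a_1(T)^{-1}-a(T,v)^{-1}\ne0.$$

Let $j$ be a nonzero row of $J$ and put $V=(j\cdot Z)^2/s$. Itô's formula gives

$$dV=\frac{j'aj-V}{s}\,dt+R\,dt+dN,$$

where $N$ is a local martingale and, eventually, $|R|\le C\eta(1+|Y|^2)$ and $d\langle N\rangle\le C(V/s)\,dt$. By (11), $R$ is a.s. integrable.

On the event $\{\int V/s\,dt<\infty\}$, $N$ converges while $\int j'aj/s\,dt=\infty$. This forces $V\to\infty$, a contradiction. Hence $\int V/s\,dt=\infty$ a.s., and so

$$\int_0^T|\sigma'(\tilde r_1-\tilde r)|^2dt=\infty\quad P^\circ\text{-a.s.}$$

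The density process of $P^1$ with respect to $P^\circ$ is the stochastic exponential of a local martingale with this quadratic variation. It therefore tends to zero $P^\circ$-a.s., and $P^1\perp P^\circ$.

*Optimality of the Dini condition.* The example is in the spirit of Gilbarg and Serrin [8]. Take $d=2$, $b=0$ and $v=0\ne u$, with Brownian motion as the auxiliary process. Let

$$a(t,x)=I+\omega(s)\big(I-xx'/|x|^2\big),\qquad a(t,0)=I,\qquad\sigma=a^{1/2}.$$

The coefficients are bounded, and smooth in $x\ne0$. The solution never reaches $0$, because $\log|X|$ has nonnegative drift. We have $\|a-I\|\le\omega(s)$, and $G=-\omega(s)/(2s)$ for $x\ne0$. If $\omega$ is not Dini, then $\psi_T=0$ a.s., so (3) cannot hold. ∎

## 5. Hypoelliptic diffusions

### Comparison with [1]

The coefficient assumption of [1] provides a diagonal matrix $\Delta(t)$, polynomially bounded in $1/s$, with $K\asymp s\Delta^{-2}$. It requires, for some $\vartheta>0$ and all $x$,

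$$|\Delta e|\le C,\qquad\operatorname{tr}(\Delta\alpha\Delta)\le C,\qquad\|\Delta(\alpha-\tilde\alpha)\Delta\|\le Cs^\vartheta.$$

These imply (A2), (M⁺) and (4), with $\eta=C(s^{-1/2}+s^{\vartheta-1})$. So Theorems 1 and 2 give the conclusion of [1] without the assumption $p\le C\tilde p$.

For state-dependent noise it is natural to relax the last bound to $C(s^\vartheta+|\Delta z|)$. To my recollection, a relaxation of this kind is conjectured in the discussion section of [1]. It implies $\|A-\tilde A\|\le C(s^{\vartheta-1}+s^{-1/2}|y|)$, hence (M). So it suffices for formula (3). It does not suffice for equivalence, since the counterexample below satisfies it.

### Integrated diffusions

Let $L=I$ and consider blocks of equal size with

$$dX^i=X^{i+1}dt\quad(i<n),\qquad dX^n=\beta(t,X)\,dt+\sigma_0(t,X)\,dW. \tag{13}$$

Suppose $\beta$ has linear growth, and $a_0=\sigma_0\sigma_0'$ is bounded and Dini at the target, with $a_0(T,v)>0$. For the auxiliary process replace $\beta$ by $0$ and $\sigma_0$ by $\sigma_0(T,v)$.

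Put $S_s=\operatorname{diag}(s^{n-i+1/2}I)$. Scaling gives $K=S_sK_1S_s$ and $L_t=S_se^{\tilde B}S_s^{-1}$, with a constant $K_1>0$. Hence

$$L_t'K^{-1}L_t=S_s^{-1}\Pi S_s^{-1} \tag{14}$$

for a constant matrix $\Pi>0$. Consequently

$$\|A-\tilde A\|\le C\|a_0-a_0(T,v)\|/s,\qquad|\hat e|\le C|\beta|/\sqrt s,\qquad\operatorname{tr}A\le C/s.$$

As in Theorem 3, (M⁺) holds, so Theorem 1 always applies to (13). If also $a_0\ge\frac12a_0(T,v)$, Theorem 2 gives equivalence.

### Nonlinear drift in the smooth component

Let $L=I$, $dX^1=f(X)dt$ and $dX^2=\beta\,dt+\sigma_0dW$, with $\beta,\sigma_0$ as above. Suppose $f$ has linear growth and is $C^2$ near $v$, and that $J=\partial_{x^2}f(v)$ has full row rank. In the auxiliary process, linearise $f$ at $v$ and treat $\beta,\sigma_0$ as above.

With $S_s=\operatorname{diag}(s^{3/2}I,s^{1/2}I)$,

$$S_s^{-1}L_t^{-1}K(L_t')^{-1}S_s^{-1}\longrightarrow\int_0^1\binom{-rJ}{I}a_0(T,v)\binom{-rJ}{I}'dr>0.$$

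So near $v$, $|\hat e|\le C(s^{-3/2}|x-v|^2+s^{-1/2})$, and $\|A-\tilde A\|$ is bounded as before. Thus (M⁺) holds with $\gamma=\frac18$, and Theorem 1 applies.

### The constant 1/2 is optimal

This is a counterpart of the gain margin $\frac12$ of linear-quadratic regulators, which goes back to Kalman [11].

Take (13) with scalar blocks, $\beta=0$, $T=1$ and $v=0$. For $0<\lambda<\frac12$, choose a smooth positive $\sigma_0(x)$ with

$$\lambda\le\sigma_0^2\le1,\qquad\sigma_0=1\text{ near }0,\qquad\sigma_0^2=\lambda\text{ for }|x|\ge1.$$

The hypotheses of Theorem 2 hold with $\lambda$ in place of $\frac12$. By Delarue and Menozzi [5, Theorem 1.1], such a chain has a density bounded below by a positive Gaussian function. So $\bar p>0$ for every $u$.

Let $X^\lambda$ solve the guided equation with the same $\tilde r$, but with $\sigma_0^2$ replaced by the constant $\lambda$. Put $\xi=S_s^{-1}X^\lambda$ and $\tau=\log(1/s)$. By (14),

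$$d\xi=M_\lambda\xi\,d\tau+\sqrt\lambda\,\mathbf e_n\,d\bar W_\tau,\qquad M_\lambda=M_0-\lambda\mathbf e_n\mathbf e_n'\Pi.$$

Here $\bar W$ is a Brownian motion and $\mathbf e_n$ is the last basis vector. The matrix $M_0$ has diagonal entries $n-i+\frac12$, ones on the superdiagonal, and zeros elsewhere.

*An unstable eigenvalue.* Since $\det K=cs^{n^2}$,

$$\Pi_{nn}/s=\operatorname{tr}(K^{-1}\tilde\alpha)=-\tfrac d{dt}\log\det K=n^2/s.$$

So $\operatorname{tr}M_\lambda=n^2(\frac12-\lambda)$. An eigenvalue $\mu$ of largest real part $\nu$ therefore has $\nu\ge n(\frac12-\lambda)$.

The eigenvalues are distinct at $\lambda=0$, hence for all but finitely many $\lambda$. Given $\lambda_0<\frac12$, we can thus choose $n$ and a positive $\lambda\in(\lambda_0,\frac12)$ such that $M_\lambda$ is diagonalisable and $\nu>\frac32$.

*Its eigenvector.* Let $M_\lambda\zeta=\mu\zeta$ with $\zeta\ne0$. Row $n-1$ gives $\zeta_n=(\mu-\frac32)\zeta_{n-1}$.

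Suppose $\zeta_{n-1}=0$. Then $\zeta_n=0$, and row $n$ gives $(\Pi\zeta)_n=0$. So $\mu$ is also an eigenvalue for $\lambda=1$. But along the noiseless flow with $\lambda=1$, the quantity $\xi'\Pi\xi=|y|^2$ has derivative $-y'\tilde Ay\le0$. This contradicts $\nu>0$.

We may therefore normalise $\zeta_{n-1}=1$. The last two coordinates of $\operatorname{Re}(e^{\mu\tau}\zeta)$ are $\operatorname{Re}e^{\mu\tau}$ and $\operatorname{Re}((\mu-\frac32)e^{\mu\tau})$. Whether or not $\mu$ is real, this pair has norm at least $ce^{\nu\tau}$ for some $c>0$.

*Escape.* Start at $u=R\operatorname{Re}\zeta$. Then $\xi_\tau=R\operatorname{Re}(e^{\mu\tau}\zeta)+N_\tau$, where $N$ does not depend on $R$. Each eigencoordinate of $N$ is a constant multiple of

$$\bar W_\tau+\mu_i\int_0^\tau e^{\mu_i(\tau-r)}\bar W_r\,dr,\qquad\operatorname{Re}\mu_i\le\nu.$$

Since $\nu>0$, it follows that $N^*=\sup_\tau e^{-\nu\tau}|N_\tau|<\infty$ a.s. On the event $\{cR-N^*>1\}$,

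$$|X^\lambda_t|\ge s^{3/2}|(\xi_{n-1},\xi_n)|>s^{3/2-\nu}\ge1\quad\text{for all }t<1.$$

By pathwise uniqueness, the true proposal equals $X^\lambda$ on this event. Hence

$$P^\circ(|X_t|\to\infty)\ge\Pr(N^*<cR-1)\longrightarrow1\quad(R\to\infty).$$

For large $R$, equivalence fails. This completes the proof of Theorem 2. ∎

The failure already occurs for $n=2$. For $\lambda=\frac1{16}$,

$$M_\lambda=\begin{pmatrix}3/2&1\\-3/8&1/4\end{pmatrix}$$

has eigenvalues $1$ and $\frac34$, with leading eigenvector $(1,-\frac12)$. The same argument shows that, for large $R$, the proposed velocity diverges like $s^{-1/2}$ with positive probability.

## 6. Bounded weights

Adding a constant to $g$ is a path-space version of Hesterberg's defensive mixtures [10]. Guarniero, Johansen and Lee [9] use the same device for twisting functions in discrete time.

### Proof of Theorem 4

Since $L=I$, we have $|x|\le C(1+|y|)$. So $|G|g$ is bounded for $t\le t_0$. By the argument for (7), it is also bounded off the tube. In both regions $|\pi G|\le|G|g/c_0\le C$.

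In the tube,

$$|\pi G|\le C\eta(t)(1+|y|^2)\min\big(1,Cs^{-mN/2}e^{-|y|^2/2}\big)\le C\eta(t)\log(1/s),$$

as one sees by splitting at $|y|^2=2mN\log(1/s)$. This gives the constant $B$.

We have $\mathcal A(g+c_0)=\pi G\,(g+c_0)$. So $(g(t,X_t)+c_0)/((g_0+c_0)w_t)$ is a positive local martingale, bounded on each $[0,t]$ with $t<T$. Let it be the density process of $Q$. Since $\nabla\log(g+c_0)=\pi\tilde r$, the law $Q$ solves the stated equation.

Write $\pi_t=\pi(t,X_t)$. The process $(1-\pi_t)w_t$ is a constant multiple of $dP/dQ|_{\mathcal F_t}$, so it converges $Q$-a.s. Since $w_t\to w_T>0$, the limit $\pi_T$ exists $Q$-a.s. By (8),

$$(g_0+c_0)E_Q[\pi_t(1-\pi_t)w_t]=E\frac{c_0g}{g+c_0}\le CE\sqrt g=C(\det K)^{1/4}E\phi(Z_t;2K)\longrightarrow0.$$

Thus $\pi_T\in\{0,1\}$, that is, $\pi_T=1_{H'}$. Finally, for bounded $\mathcal F_r$-measurable $F$ and $t\ge r$,

$$E[Fg(t,X_t)]=(g_0+c_0)E_Q[F\pi_tw_t].$$

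Let $t\uparrow T$, using (10) on the left and bounded convergence on the right. ∎

### The undamped weight can have infinite variance

Take $d=1$, $b=0$, $v=0$, $u=1.1$ and any $T>0$, with Brownian motion as the auxiliary process. Let $\sigma$ be smooth, with $1\le\sigma^2\le3$, $\sigma(0)=1$, and $\sigma^2=3$ for $|x|\ge1$.

By Theorem 1(c), $E^\circ[\psi_T\mid\mathcal F_t]=h\psi_t/g$. Hence

$$E^\circ\psi_T^2\ge g_0^{-1}E\big[h(t,X_t)^2\psi_t/g(t,X_t)\big].$$

With positive $P$-probability, $X$ stays in $[1,1.2]$ throughout $[0,T]$. There $G=x^2/s^2-1/s$, so

$$\psi_t\ge e^{(1+o(1))/s},\qquad 1/g\ge e^{(1/2+o(1))/s}.$$

Varadhan's theorem [15] gives $-2s\log h(t,x)\to(\int_0^xd\zeta/\sigma(\zeta))^2$, uniformly on $[1,1.2]$. This limit is at most $1.44$, so $h^2\ge e^{-(1.44+o(1))/s}$. Since $1+\frac12>1.44$, letting $t\uparrow T$ shows that $E^\circ\psi_T^2=\infty$. Theorem 4 applies to the same example and gives bounded weights.
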